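\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}
\title[A short proof of the $C^0$-Schwarz theorem]{A short proof of the
$C^0$-Schwarz theorem on closed aspherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang proved that the action function of a nontrivial Hamiltonian
homeomorphism of a closed oriented surface of positive genus takes at
least two values. His argument rests on Le Calvez's theory of transverse
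foliations. We give a proof that uses no foliation. We observe that
Franks' lemma holds for overlapping disks, provided they are round. This
yields a single curve which the trajectories cross in only one direction,
and the flux through that curve is a difference of two actions.
\end{abstract}

\section{Introduction}

\subsection{Background}
One aim of $C^0$-symplectic topology is to decide which theorems on
Hamiltonian diffeomorphisms survive for homeomorphisms. We are concerned
with the following one, which Schwarz \cite{Sch} derived from Floer
homology.

\begin{thm}[Schwarz]
On a closed symplectic manifold with $\pi_2=0$, every Hamiltonian
diffeomorphism other than the identity has two contractible fixed points
with different actions.
\end{thm}

On a surface, Wang \cite{W1} expressed the difference of two actions as an
integral of linking numbers. The integral makes sense for homeomorphisms
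under a weak boundedness assumption, and he extended Schwarz's theorem to
that setting \cite[Theorem 1.5]{W2}. His proof, the only one we know,
starts from a maximal unlinked set of fixed points \cite{Ja} and from the
transverse foliation given by Le Calvez's equivariant translation theorem
\cite{LC1}. It then calls on Le Calvez's proof of the Arnold conjecture and
on his study of the limit sets of leaves \cite{LC1,LC2}. Finite and
infinite fixed point sets are treated separately, the latter by a limiting
argument along a sequence of lifts. Later work on this action function,
such as \cite{Jo}, also relies on the foliation.

Our proof differs in three respects.
\begin{itemize}
\item We keep the maximal unlinked set, but we use neither the foliation
nor any result derived from it. Apart from textbook facts, the only other
input is Franks' lemma. From \cite{W1,W2} we take just the definition of
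the action.
\item The foliation is replaced by one curve, built from round disks. The
new ingredient is Lemma \ref{lem:round}, whose proof takes a few lines.
\item The limiting argument is replaced by linear algebra in $H_1(M,\R)$,
and the size of the fixed point set plays no role.
\end{itemize}

Several ideas come from earlier work. The plan of comparing the actions at
the two ends of a positively crossed curve is Wang's, following Le Calvez,
and dual functions of null-homologous cycles are used in \cite{LC1}.
Obtaining a Brouwer line as the boundary of an attractor made of bricks is
the method of Le Calvez and Sauzet \cite{LS,Sa}. Critical disks are a
classical tool of Brouwer theory; see \cite{Gu,LR}. The closest relative of
Proposition \ref{prop:curve} below is the theorem of Guillou \cite{Gu} and
Sauzet \cite{Sa}, which gives a finer alternative between a loop and a line
when the surface is an annulus. Guillou's proof also uses round critical
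disks. The cells in Lemma \ref{lem:round} are those of a power diagram
\cite{Au}. We have not found that lemma in the literature.

\subsection{Statement of results}
Throughout, $M$ is a closed oriented surface of genus $g\geq1$ and
$I=(F_t)_{t\in[0,1]}$ is an identity isotopy of $M$ with time-one map $F$.
Let $\pi:\wt M\to M$ be the universal covering, $(\wt F_t)$ the lifted
identity isotopy, and $\wt F=\wt F_1$. The set of contractible fixed points
is $\Fix_{\mathrm{Cont},I}(F)=\pi(\Fix(\wt F))$.

The isotopy $I$ is \emph{$\mu$-Hamiltonian} if $\mu$ is a finite
$F$-invariant Borel measure with full support, without atoms on
$\Fix_{\mathrm{Cont},I}(F)$, and with rotation vector $\rho_{M,I}(\mu)=0$.
Identify $\wt M$ with $\mathbb C$. The isotopy has the \emph{WB-property}
if, for each $\wt a\in\Fix(\wt F)$, the winding numbers about $0$ of the
loops $t\mapsto\wt F_t(\wt b)-\wt F_t(\wt a)$, with
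$\wt b\in\Fix(\wt F)\setminus\{\wt a\}$, form a bounded set. Under these two
conditions Wang defines an action function $L_\mu$ on
$\Fix_{\mathrm{Cont},I}(F)$, which we recall in Section \ref{sec:action}.

\begin{thm}[Wang]\label{thm:main}
Suppose that $I$ is $\mu$-Hamiltonian and has the WB-property. If
$F\neq\Id_M$, then $L_\mu$ is not constant.
\end{thm}

The WB-property serves only to make $L_\mu$ well defined. We prove the
following statement, which does not assume it and which gives Theorem
\ref{thm:main} at once by Formula \eqref{eq:action}.

\begin{thm}\label{thm:positive}
Suppose that $I$ is $\mu$-Hamiltonian and that $F\neq\Id_M$. Then $\wt F$
has distinct fixed points $\wt a$ and $\wt b$ such that the linking number
$i(\wt F;\wt a,\wt b,z)$ exists in $\R\cup\{+\infty\}$ for $\mu$-almost
every $z$, is essentially bounded below, and has its integral in
$(0,+\infty]$.
\end{thm}

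The foliation is replaced by the next proposition, in which $\wedge$
denotes the algebraic intersection number. The measure need not be
invariant here.

\begin{prop}\label{prop:curve}
Let $N$ be a connected oriented surface other than the sphere, and $\mu$ a
finite Borel measure on $N$. Let $I'$ be an identity isotopy of $N$ whose
time-one map $F$ has no contractible fixed point. Then there is a curve $c$
in $N$, either a loop or a proper path, such that $\mu(c)=0$ and the
function
\[
z\longmapsto c\wedge I'(z),\qquad z\in N\setminus(c\cup F^{-1}(c)),
\]
is nonnegative and not identically zero.
\end{prop}

Section 2 fixes notation and states the two results that we quote.
Proposition \ref{prop:curve} is proved in Section 3, and Theorem
\ref{thm:positive} in Section 4.

\section{Notations}

\subsection{Identity isotopies and intersection numbers}
An \emph{identity isotopy} of a surface is a continuous path of
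homeomorphisms starting at the identity. We write $I(z)$ for the trajectory
$t\mapsto F_t(z)$, and $I^n(z)$ for the concatenation of
$I(z),\dots,I(F^{n-1}(z))$. Homotopies of paths fix the endpoints. A
\emph{proper path} is a proper continuous map defined on $\R$, and a
\emph{line} is an injective proper path. We use the same letter for a path
and for its image.

The number $\gamma\wedge\gamma'$ is defined when $\gamma'$ is a compact
path, $\gamma$ is a compact or proper path, and no endpoint of one lies on
the other. Loops are regarded as having no endpoints. A set $U$ is
\emph{free} for a map $f$ if $f(U)\cap U=\emptyset$.

\subsection{Rotation vector}
Let $z$ be a positively recurrent point and $U$ an open disk containing
$z$. When $F^n(z)\in U$, close up $I^n(z)$ by a path in $U$ to obtain a
loop $\Gamma^n_{I,z}$. Limits involving these loops are taken along all
sequences $n\to+\infty$ for which $F^n(z)\to z$, so they do not depend on
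$U$. If $\mu$ is finite and invariant, then
\[
\rho_{M,I}(z)=\lim\tfrac1n[\Gamma^n_{I,z}]\in H_1(M,\R)
\]
exists almost everywhere and is bounded, by Birkhoff's theorem. Its
integral is $\rho_{M,I}(\mu)$. Note that $\rho_{M,I}(z)=0$ if $z$ is a
contractible fixed point.

\subsection{The generalized action function}\label{sec:action}
We follow \cite[Section 3]{W2}. Let $\wt a\neq\wt b$ be fixed points of
$\wt F$, with projections $a$ and $b$. Choose a path $\wt\gamma$ from
$\wt a$ to $\wt b$, and an identity isotopy $\wt I_1$ of $\wt M$ that ends
at $\wt F$ and fixes $\wt a$ and $\wt b$. Take $z$, $U$ and $n$ as above,
with $U\subset M\setminus\{a,b\}$. For each lift $\wt z$ of $z$, extend
$\wt I_1^{\,n}(\wt z)$ by a lift of the closing path in $U$, and let
$\wt\Gamma^n_z$ be the sum of all the resulting paths. The \emph{linking
number} is
\[
i(\wt F;\wt a,\wt b,z)=\lim\tfrac1n\,\wt\gamma\wedge\wt\Gamma^n_z .
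\]
It is independent of the choices made. If $I$ is $\mu$-Hamiltonian and has
the WB-property, then $L_\mu$ is defined, up to an additive constant, by
\begin{equation}\label{eq:action}
L_\mu(b)-L_\mu(a)=\int_{M\setminus\{a,b\}}
i(\wt F;\wt a,\wt b,z)\,\mathrm d\mu(z).
\end{equation}

We need only the case where $\wt I_1$ is the lift of an identity isotopy
$I_1$ of $M$ fixing $a$ and $b$. Then $\wt\Gamma^n_z$ is the full preimage
of $\Gamma^n_{I_1,z}$. Hence, with $\gamma=\pi\circ\wt\gamma$,
\begin{equation}\label{eq:link}
i(\wt F;\wt a,\wt b,z)=\lim\tfrac1n\,\gamma\wedge\Gamma^n_{I_1,z}.
\end{equation}

\subsection{Two known results}

\begin{prop}[Franks' lemma \cite{Fr}]\label{prop:franks}
Let $f$ be an orientation preserving homeomorphism of the plane. If there
are pairwise disjoint free open topological disks $(U_i)_{i\in\Z/n\Z}$ with
$f(U_i)\cap U_{i+1}\neq\emptyset$ for all $i$, then $f$ has a fixed point.
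\end{prop}

The second result is \cite[Th\'eor\`eme 0.1]{Ja}, written in terms of
isotopies as in \cite[Theorem 5.3]{W2}. It is a purely topological
statement, obtained from Zorn's lemma. The foliation enters \cite{Ja} only
in a corollary, which we do not use.

\begin{thm}[Jaulent]\label{thm:jaulent}
There are a closed set $X\subset\Fix_{\mathrm{Cont},I}(F)$ and an identity
isotopy $I'$ of $M\setminus X$, ending at $F|_{M\setminus X}$, with the
following properties.
\begin{enumerate}
\item For no fixed point $z\notin X$ is $I'(z)$ contractible in
$M\setminus X$.
\item For $z\notin X$, the paths $I'(z)$ and $I(z)$ are homotopic in $M$.
\item For each finite $Y\subset X$ there is an identity isotopy $I_Y$ of
$M$ that ends at $F$ and fixes $Y$, such that, in $M\setminus Y$, the path
$I_Y(z)$ is homotopic to $I'(z)$ if $z\notin X$ and is contractible if
$z\in X\setminus Y$.
\end{enumerate}
\end{thm}

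\section{The proof of Proposition \ref{prop:curve}}

Give $N$ a complete metric of constant curvature $0$ or $-1$. Let
$p:H\to N$ be the universal covering, where $H$ is the Euclidean plane or
the Poincar\'e disk, and let $G$ be the covering group. In both models the
open metric balls $\Delta(x,s)$ are Euclidean disks; we call them
\emph{round}. Let $\widehat I$ be the identity isotopy lifting $I'$, and
$f$ its time-one map. Then $f$ preserves the orientation, commutes with
$G$, and has no fixed point.

Call a subset of $H$ \emph{null} if its projection has measure zero. Among
uncountably many arcs with disjoint interiors, most have null interior. We
may therefore draw arcs so that their interiors are null.

\subsection{Round disks}
Unlike those in Franks' lemma, the disks below may overlap.

\begin{lem}\label{lem:round}
There is no family $(D_i)_{i\in\Z/n\Z}$ of free round disks such that
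$f(D_i)\cap D_{i+1}\neq\emptyset$ for all $i$.
\end{lem}

\begin{proof}
Take such a family with $n$ minimal, and pick $x_i\in D_i$ with
$f(x_i)\in D_{i+1}$. If $x_i\in D_j$ for some $j\neq i$, then
$D_{i+1},\dots,D_j$ is a shorter family. If $f(x_i)\in D_j$ for some
$j\neq i+1$, then $D_j,\dots,D_i$ is a shorter family. So the points $x_i$
and $f(x_{i-1})$ lie in $D_i$ and in none of the other disks.

Write $D_i=\{q_i<0\}$ with $q_i(x)=|x-o_i|^2-s_i^2$ in Euclidean
coordinates, and put
\[
U_i=\{x\in D_i\mid q_i(x)<q_j(x)\text{ for all }j\neq i\}.
\]
The differences $q_i-q_j$ are affine, so the $U_i$ are convex open sets.
They are free and pairwise disjoint, and $U_i$ contains $x_i$ and
$f(x_{i-1})$. This contradicts Proposition \ref{prop:franks}.
\end{proof}

For $x\in H$, define
\[
r(x)=\min_{y\in H}\max\{d(x,y),d(x,f(y))\},\qquad D_x=\Delta(x,r(x)).
\]
The function $r$ is positive, $1$-Lipschitz and $G$-invariant, and the
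\emph{critical disk} $D_x$ is free. If $y$ realizes the minimum, then
$f(y)\in\ov{D_x}\cap f(\ov{D_x})$. Neither of the disjoint open sets $D_x$
and $f(D_x)$ meets the closure of the other, so
\begin{equation}\label{eq:contact}
y\in\partial D_x\quad\text{and}\quad f(y)\in\partial D_x .
\end{equation}
Write $x\to x'$ if $f(D_x)\cap D_{x'}\neq\emptyset$. By Lemma
\ref{lem:round}, this relation has no cycle.

\subsection{A Brouwer line}
Let $\epsilon(x)$ be the largest number in $(0,1]$ such that
\[
\Delta(f(y),\epsilon(x))\subset f\big(\Delta(y,r(y)/2)\big)
\quad\text{for all }y\in f^{-1}(\ov{D_x}).
\]
The function $\epsilon$ is $G$-invariant. By the uniform continuity of
$f^{-1}$ on compact sets, it is locally bounded away from zero. We can thus
triangulate $N$ so finely that, in the lifted triangulation, the closed
star of each vertex $v$ lies in
$\Delta\big(v,\min\{r(v)/4,\epsilon(v)/2\}\big)$.

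Draw a dual cell decomposition of $N$ whose $1$-skeleton has measure zero,
and lift it to $H$. The closed cell dual to $v$ is the \emph{brick} $B_v$.
It lies in the star of $v$, hence in $D_v$. From now on, an \emph{edge}
means the common side of two adjacent bricks. Bricks meet in threes, so any
union of bricks is a closed subsurface bounded by edges.

\begin{lem}\label{lem:bricks}
Let $v$ and $u$ be vertices of the triangulation.
\begin{enumerate}
\item If $B_u$ meets $f(\ov{D_v})$, then $v\to u$.
\item If $B_u$ meets $f^{-1}(\ov{D_v})$, then $u\to v'$ for every vertex
$v'$ equal or adjacent to $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 holds because $D_u$ is an open set containing $B_u$. For Item 2,
take $y\in B_u\cap f^{-1}(\ov{D_v})$. Then $d(u,y)<r(u)/4$ and
$r(y)<5r(u)/4$, so $\Delta(y,r(y)/2)\subset D_u$. Therefore $f(D_u)$
contains $\Delta(f(y),\epsilon(v))$. This ball meets $D_{v'}$, since
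\[
d(f(y),v')\leq r(v)+d(v,v')\leq r(v')+2d(v,v')<r(v')+\epsilon(v).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:line}
There is a line $\lambda$, made of edges, such that:
\begin{enumerate}
\item $\lambda$ bounds a closed topological half-plane $L$ with
$f(L)\subset\Int(L)$;
\item each edge of $\lambda$ lies in a brick $B_v$ for which $f(\ov{D_v})$
and $f^{-1}(\ov{D_v})$ are both disjoint from $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $o$. Let $V$ be the set of vertices $v$ reached by a chain of
vertices $o\to\cdots\to v$ with at least one arrow, and let
$A=\bigcup_{v\in V}B_v$. Since there is no cycle, $o\notin V$. Lemma
\ref{lem:bricks} gives
\begin{align*}
&f(\ov{D_v})\subset\Int(A)&&\text{if }v\in V\cup\{o\},\\
&f^{-1}(\ov{D_v})\cap A=\emptyset&&\text{if $v$ is equal or adjacent to a
vertex outside $V$.}
\end{align*}
In particular $f(A)\subset\Int(A)$. An edge of $\partial A$ separates a
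brick $B_v$ with $v\in V$ from a brick $B_{v'}$ with $v'\notin V$. Both
statements apply to this $v$, so Item 2 holds for any component of
$\partial A$.

Both statements also apply to $K=\ov{D_o}$, a connected set which meets its
image. Let $A_0$ be the component of $A$ containing $f(K)$. The connected
set $f(A_0)\subset\Int(A)$ meets $A_0$, so $f(A_0)\subset\Int(A_0)$. Let
$P$ be the component of $H\setminus A_0$ containing $f^{-1}(K)$. The
connected set $f^{-1}(\ov P)$ misses $A_0$ and meets $P$, so
$f^{-1}(\ov P)\subset P$. Equivalently, $L=H\setminus P$ satisfies
$f(L)\subset\Int(L)$.

As $A_0$ is a connected subsurface of a plane, $P$ is one side of a single
component $\lambda$ of $\partial A_0$. If $\lambda$ were a closed curve,
then $\ov P$ or $L$ would be a closed disk mapped into itself by $f^{-1}$
or $f$, and $f$ would have a fixed point. So $\lambda$ is a line.
\end{proof}

\subsection{The curve $c$}

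\begin{proof}[Proof of Proposition \ref{prop:curve}]
In both cases below, $c$ is a locally finite union of arcs of measure zero.
In particular $c\cup F^{-1}(c)$ is closed and nowhere dense.

\smallskip
\emph{Case 1: the path $p\circ\lambda$ is proper.} Put $c=p\circ\lambda$.
For a suitable orientation of $\lambda$,
\[
\lambda\wedge\widehat I(x)=\mathbf 1_L(f(x))-\mathbf 1_L(x)
\]
whenever the left side is defined. This number is nonnegative, and it
equals $1$ on the nonempty open set $f^{-1}(\Int(L))\setminus L$. Summing
over $x\in p^{-1}(z)$ gives $c\wedge I'(z)$, and the conclusion follows.

\smallskip
\emph{Case 2: the path $p\circ\lambda$ is not proper.} Then infinitely many
edges of $\lambda$ project into one compact set. So infinitely many of the
pairs (edge, brick) in Lemma \ref{lem:line}(2) are $G$-translates of one
such pair $(e,B_v)$. Put $D=D_v$. As $G$ acts properly, we can choose
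$T\in G$ such that:
\begin{description}
\item[(A1)] $e\subset D\cap\lambda$ and $T(e)\subset T(D)\cap\lambda$;
\item[(A2)] $\lambda$ misses $f^{\pm1}(\ov D)$ and $f^{\pm1}(T(\ov D))$;
\item[(A3)] the set $\ov D\cup f(\ov D)$ is disjoint from its image under
$T$.
\end{description}

\emph{A Jordan curve.} By \eqref{eq:contact}, there is an arc $\alpha_0$
from a point $y\in\partial D$ to $f(y)\in\partial D$ whose interior is
null, lies in $D$, and meets $e$. Put $\alpha_1=T(\alpha_0)$. These two
arcs are disjoint and both meet $\lambda$. Hence some subarc $\sigma$ of
$\lambda$ joins a point $x_0\in\alpha_0$ to a point $x_1\in\alpha_1$ and is
otherwise disjoint from $\alpha_0\cup\alpha_1$. By (A2), $x_j$ is an
interior point of $\alpha_j$.

Let $\eta_j$ be the path from $x_j$ to $f(x_j)$ which follows $\alpha_j$ to
its terminal point and then follows $f(\alpha_j)$. It is simple because $D$
and $T(D)$ are free. We claim that the loop
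\[
J=\sigma\,\eta_1\,f(\sigma)^{-1}\,\eta_0^{-1}
\]
is simple. Indeed, $\eta_0\cap\eta_1=\emptyset$ by (A3), and
$\sigma\cap f(\sigma)=\emptyset$ by Lemma \ref{lem:line}(1). By (A2),
$\sigma$ misses $f(\alpha_j)$ and $f(\sigma)$ misses $\alpha_j$. Thus
$\eta_j$ meets $\sigma$ only at $x_j$, and meets $f(\sigma)$ only at
$f(x_j)$. This proves the claim. Let $R$ be the open disk bounded by $J$.

\emph{The loop.} Let $\tau$ be the subarc of $\alpha_1$ from $x_1$ to
$T(x_0)$. The null path $\beta=\sigma\tau$ joins $x_0$ to $T(x_0)$. It
projects to a loop $c$, which lifts to the proper path
$\ell=\prod_{k\in\Z}T^k(\beta)$. As $1$-chains,
$\tau+T(\eta_0)=\eta_1+f(\tau)$. Hence
$J=\beta-f(\beta)+T(\eta_0)-\eta_0$, and
\begin{equation}\label{eq:chains}
\sum_{k\in\Z}T^k(J)=\ell-f(\ell).
\end{equation}

Since $H$ is simply connected, there is a locally constant function $\chi$
on $H\setminus\ell$ such that $\ell\wedge\theta=\chi(x')-\chi(x)$ for every
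path $\theta$ from $x$ to $x'$. The function $\chi\circ f^{-1}$ plays the
same role for $f(\ell)$, and $\pm\mathbf 1_R$ does so for $J$. By
\eqref{eq:chains}, there is a constant $C$ such that
\[
\ell\wedge\widehat I(x)=\chi(f(x))-\chi(x)
=C\pm\sum_{k\in\Z}\mathbf 1_{T^k(R)}(f(x))
\]
for all $x$ outside a closed nowhere dense set. The sign depends only on
the orientation of $J$.

The points $x$ for which $\widehat I(x)$ meets $\ell\cup\bigcup_kT^k(\ov R)$
form a compact set modulo $T$, whereas $H/\langle T\rangle$ is an open
annulus. Evaluating at a point outside this set gives $C=0$. Reverse $c$
and $\ell$ if the sign is negative. The locally constant function
$x\mapsto\ell\wedge\widehat I(x)$ is then nonnegative wherever it is
defined, and positive on a nonempty open set. Summing over $x\in p^{-1}(z)$
modulo $T$ gives $c\wedge I'(z)$, and the conclusion follows.
\end{proof}

\section{The proof of Theorem \ref{thm:positive}}

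\begin{proof}
Take $X$ and $I'$ from Theorem \ref{thm:jaulent}. As $F\neq\Id_M$, the set
$M\setminus X$ has a component $N$. It is preserved by $I'$, and
Proposition \ref{prop:curve} provides a curve $c\subset N$.

Put $w(z)=c\wedge I'(z)$ on $N$, and $w=0$ on $M\setminus N$. Since
$\mu(c)=0$, the function $w$ is defined almost everywhere. It is
nonnegative, and it is positive on a nonempty open set. By Birkhoff's
theorem for nonnegative functions, the averages
$\frac1n\sum_{j<n}w\circ F^j$ converge almost everywhere to a function
$w^*$ with values in $[0,+\infty]$. As $\mu$ has full support,
\begin{equation}\label{eq:flux}
\int_Mw^*\,\mathrm d\mu=\int_Mw\,\mathrm d\mu\in(0,+\infty].
\end{equation}

Almost every $z\notin X$ is positively recurrent, with an orbit that avoids
$c$. For such a point, choose the disk $U$ disjoint from the closed set
$X\cup c$. Then $c\wedge\Gamma^n_{I',z}=\sum_{j<n}w(F^j(z))$. Together with
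Theorem \ref{thm:jaulent}(2), this shows that, for almost every
$z\notin X$,
\begin{equation}\label{eq:limits}
\lim\tfrac1n\,c\wedge\Gamma^n_{I',z}=w^*(z)\quad\text{and}\quad
\lim\tfrac1n[\Gamma^n_{I',z}]=\rho_{M,I}(z).
\end{equation}
On $X$, both $w^*$ and $\rho_{M,I}$ vanish.

\smallskip
\emph{Step 1: $c$ is not a loop.} Otherwise \eqref{eq:limits} gives
$w^*=[c]\wedge\rho_{M,I}$ almost everywhere. The integral of this function
is $[c]\wedge\rho_{M,I}(\mu)=0$, contrary to \eqref{eq:flux}.

\smallskip
\emph{Step 2: replacing $c$ by a compact path.} By Step 1, $c$ is a proper
path in $N$. So the limit points in $M$ of $c(t)$, as $t\to\pm\infty$, lie
in $X$. Choose a limit point $a$ for $t\to-\infty$ and a limit point $b$
for $t\to+\infty$. Choose distinct lifts $\wt a,\wt b\in\Fix(\wt F)$ of $a$
and $b$, and let $\gamma$ be the projection of a path from $\wt a$ to
$\wt b$. We claim that there is a linear form $\kappa$ on $H_1(M,\R)$ such
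that
\begin{equation}\label{eq:kappa}
\gamma\wedge\Gamma=c\wedge\Gamma+\kappa([\Gamma])
\quad\text{for every loop $\Gamma$ in $M\setminus X$.}
\end{equation}

The map $\Gamma\mapsto\gamma\wedge\Gamma-c\wedge\Gamma$ is a linear form on
$H_1(M\setminus X,\R)$. It suffices to show that it vanishes on every real
$1$-cycle $\Gamma$ of $M\setminus X$ that bounds in $M$. For such a cycle
there is a locally constant function $\delta$ on $M\setminus\Gamma$ with
$\theta\wedge\Gamma=\delta(x')-\delta(x)$ for every path $\theta$ from $x$
to $x'$. For large $t$, the closure in $M$ of $c([t,+\infty))$ is
connected, misses $\Gamma$, and contains $b$. Hence
$\delta(c(t))=\delta(b)$, and likewise $\delta(c(-t))=\delta(a)$. It
follows that $c\wedge\Gamma=\delta(b)-\delta(a)=\gamma\wedge\Gamma$, which
proves the claim.

\smallskip
\emph{Step 3: the linking number.} Let $Y=\{a,b\}$, and take $I_Y$ from
Theorem \ref{thm:jaulent}(3). The trajectories of a point of $N$ under
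$I_Y$ and under $I$ are homotopic in $M$. So the lift of $I_Y$ ends at
$\wt F$, and Formula \eqref{eq:link} applies with $I_1=I_Y$. For
$z\notin X$, Theorem \ref{thm:jaulent}(3) gives
$\gamma\wedge\Gamma^n_{I_Y,z}=\gamma\wedge\Gamma^n_{I',z}$. By
\eqref{eq:kappa} and \eqref{eq:limits}, we obtain
\[
i(\wt F;\wt a,\wt b,z)=w^*(z)+\kappa(\rho_{M,I}(z))
\]
for almost every $z\notin X$. The same identity holds for
$z\in X\setminus Y$, where both sides vanish because $I_Y(z)$ is
contractible in $M\setminus Y$. The right side is essentially bounded below
and vanishes on $Y$. Integrating, and using \eqref{eq:flux}, we conclude
that
\[
\int_{M\setminus\{a,b\}}i(\wt F;\wt a,\wt b,z)\,\mathrm d\mu
=\int_Mw\,\mathrm d\mu+\kappa(\rho_{M,I}(\mu))
=\int_Mw\,\mathrm d\mu>0.\qedhere
\]
\end{proof}

If $I$ also has the WB-property, the last integral equals
$L_\mu(b)-L_\mu(a)$ by \eqref{eq:action}. This proves Theorem
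\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Au} F. Aurenhammer, \emph{Power diagrams: properties, algorithms
and applications}, SIAM J. Comput. 16 (1987), 78--96.

\bibitem{Fr} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff
theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{Gu} L. Guillou, \emph{Free lines for homeomorphisms of the open
annulus}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0603213.

\bibitem{Ja} O. Jaulent, \emph{Existence d'un feuilletage positivement
transverse \`a un hom\'eomorphisme de surface}, Ann. Inst. Fourier 64
(2014), 1441--1476; arXiv:1206.0213.

\bibitem{Jo} B. Joly, \emph{Barcodes for Hamiltonian homeomorphisms of
surfaces}, arXiv:2112.03733.

\bibitem{LC1} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante
du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes
\'Etudes Sci. 102 (2005), 1--98.

\bibitem{LC2} P. Le Calvez, \emph{Periodic orbits of Hamiltonian
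homeomorphisms of surfaces}, Duke Math. J. 133 (2006), 125--184.

\bibitem{LS} P. Le Calvez and A. Sauzet, \emph{Une d\'emonstration
dynamique du th\'eor\`eme de translation de Brouwer}, Exposition. Math. 14
(1996), 277--287.

\bibitem{LR} F. Le Roux, \emph{An introduction to Handel's homotopy Brouwer
theory}, arXiv:1208.0985.

\bibitem{Sa} A. Sauzet, \emph{Application des d\'ecompositions libres \`a
l'\'etude des hom\'eomorphismes de surface}, Th\`ese, Universit\'e Paris
13, 2001.

\bibitem{Sch} M. Schwarz, \emph{On the action spectrum for closed
symplectically aspherical manifolds}, Pacific J. Math. 193 (2000),
419--461.

\bibitem{W1} J. Wang, \emph{A generalization of classical action of
Hamiltonian diffeomorphisms to Hamiltonian homeomorphisms on fixed points},
arXiv:1106.1104.

\bibitem{W2} J. Wang, \emph{Some results of Hamiltonian homeomorphisms on
closed aspherical surfaces}, arXiv:1602.02382, version dated October 21,
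2016.

\end{thebibliography}
\end{document}
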